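# A short proof of El Karoui's theorem on information plus noise kernel matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** El Karoui showed that a kernel matrix computed from a signal corrupted by high-dimensional noise is close to an explicit matrix that depends only on the signal and the noise levels. The proofs of this fact known to us expand the squared distance between two observations and estimate the resulting terms separately.

We prove his main theorem, on elliptical noise satisfying a concentration inequality, without this expansion. The approximating matrix is itself the kernel matrix of a point cloud, obtained by moving each signal point in a new orthogonal direction. A single estimate shows that an observation can be replaced by the corresponding moved point, and using it twice controls an interpoint distance. The theorem for inner-product kernels follows by polarization. The hypotheses and rates are those of the original, and no external concentration result is used.

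## 1. Introduction

Many methods of multivariate analysis start from a kernel matrix, with entries $f(\|X_i-X_j\|^2)/n$ or $f(X_i'X_j)/n$, where $X_1,\dots,X_n\in\mathbb R^p$ are the observations. For data drawn from a fixed distribution, its spectrum approximates that of an integral operator [Koltchinskii and Giné (2000)]. For fully high-dimensional data, it behaves essentially like a Gram matrix [El Karoui (2010a)].

El Karoui (2010b) studied the intermediate model
$$X_i=Y_i+R_iZ_i/\sqrt p,$$
with signal $Y_i$, noise $Z_i$ and radii $R_i$. His main result, Theorem 2.2 of that paper, says that the kernel matrix behaves as if $\|X_i-X_j\|^2$ were equal to $\|Y_i-Y_j\|^2+\nu(R_i^2+R_j^2)$ for $i\ne j$, where $\nu=\mathbf E\|Z_1\|^2/p$. His proof splits the error into a part linear in the noise and a quadratic part. The latter is handled by concentration on a product space and several results from Ledoux (2001). A second round of estimates is needed for inner-product kernels.

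Later treatments also start from the expansion. El Karoui and Wu (2016) use it for Gaussian noise, and Li, Kluger and Landa (2025) for sub-Gaussian noise. Aishima (2026) gives a simplified account for the Gaussian kernel with $n$ fixed. Even when streamlined, this route must control three kinds of terms: signal–noise products, noise–noise products and the squared norms of the noise vectors.

We show that the standard argument for the norms alone already suffices. That argument does not care from which point a length is measured. It shows that the distance from $X_i$ to *any* fixed vector $v$ is close to its root mean square. This root mean square is again a distance, from $v$ to a point $\widetilde X_i$ that does not involve $Z_i$. The estimate can therefore be iterated:
$$\|X_i-X_j\|\approx\|\widetilde X_i-X_j\|\approx\|\widetilde X_i-\widetilde X_j\|.$$
The last quantity is the one in El Karoui's theorem. No cross term is estimated, and no concentration inequality on a product space is needed.

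The ingredients are not new.

- The closest earlier argument we know is that of Arora and Kannan (2005, Lemmas 5–8). For Gaussian vectors, they bound the distance to a fixed point and then reveal two samples one after the other. Their fixed-point bound is proved by expanding the square, and it combines two estimates.
- Comparing the mean of a norm with its root mean square through the variance is standard. It is used in El Karoui (2010b) and in Do and Vu (2013).
- Concentration of unsquared distances about their means is used, for example, by Cohen-Steiner and De Vitis (2019).
- The picture of noise vectors as mutually orthogonal is that of Hall, Marron and Neeman (2005). Giving each data point a coordinate of its own is a device found in Freund and Schapire (1999).

Our contribution is to arrange these ingredients so that one estimate proves the whole theorem.

## 2. Results

We write $\|\cdot\|$ for the Euclidean norm, and $\|\cdot\|_F$ and $\|\cdot\|_{\rm op}$ for the Frobenius and operator norms. Limits are taken as $n,p\to\infty$. Suprema over classes of kernels are always bounded by measurable quantities, and statements about them are meant in outer probability or outer expectation $\mathbf E^*$.

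Results 2.1–2.4 carry the same numbers as in El Karoui (2010b). The main one is Theorem 2.2, and its proof does not depend on Section 2.1.

### 2.1. Gaussian-like noise

El Karoui's preliminary theorem assumes only four moments, so it is not a special case of the main one. We include it for completeness. Here the original second-moment argument is already short, and we only replace its quoted formula for quadratic forms by Pythagoras' theorem.

**Theorem 2.1.** *Let $X_i=Y_i+\Sigma^{1/2}U_i/\sqrt p$, with $\Sigma$ positive semidefinite. Suppose that the entries of $U_1,\dots,U_n$ are i.i.d., have mean $0$, variance $1$ and fourth moment $\mu_4$, and are independent of $(Y_i)_{i\le n}$. Suppose that $\mathbf E\|Y_i-a\|^2\le C_1$ for all $i$ and some deterministic $a$. Put $\nu=\operatorname{tr}(\Sigma)/p$ and $M_f(i,j)=f(\|X_i-X_j\|^2)/n$. Let $\widetilde M_f$ have diagonal entries $f(0)/n$ and off-diagonal entries $f(\|Y_i-Y_j\|^2+2\nu)/n$. Then, with the supremum taken over all $C_0$-Lipschitz functions $f$,*
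$$\mathbf E^*\sup_f\|M_f-\widetilde M_f\|_F^2\le C_0^2\Big[(2\mu_4+6)\frac{\operatorname{tr}(\Sigma^2)}{p^2}+32\,C_1\frac{\|\Sigma\|_{\rm op}}p\Big].$$
*In particular, the supremum tends to $0$ in probability if $C_0,C_1,\mu_4$ stay bounded and $\operatorname{tr}(\Sigma^2)/p^2\to0$.*

**Proof.** Fix $i\neq j$, and put $y=Y_i-Y_j$ and $\Gamma=U_i-U_j$. The error $T_{ij}=\|X_i-X_j\|^2-\|y\|^2-2\nu$ equals
$$\frac2{\sqrt p}\sum_k(\Sigma^{1/2}y)_k\Gamma_k+\frac1p\sum_k\Sigma_{kk}(\Gamma_k^2-2)+\frac2p\sum_{k<l}\Sigma_{kl}\Gamma_k\Gamma_l .$$
The $\Gamma_k$ are independent and symmetric. Hence the variables $\Gamma_k$, $\Gamma_k^2-2$ and $\Gamma_k\Gamma_l$ $(k<l)$ are orthogonal in $L^2$, with second moments $2$, $2\mu_4+2$ and $4$ respectively. Since $\mu_4\ge1$,
$$\mathbf E(T_{ij}^2\mid y)\le 8\,y'\Sigma y/p+(2\mu_4+6)\operatorname{tr}(\Sigma^2)/p^2 .$$
The bound follows from $\mathbf E\|y\|^2\le4C_1$ and $\|M_f-\widetilde M_f\|_F^2\le C_0^2n^{-2}\sum_{i\ne j}T_{ij}^2$. For the last assertion, use $\|\Sigma\|_{\rm op}^2\le\operatorname{tr}(\Sigma^2)$ and Markov's inequality. ∎

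### 2.2. Noise satisfying a concentration inequality

From now on $X_i=Y_i+R_iZ_i/\sqrt p$, and we make three assumptions.

**(A1)** The $Z_i$ are i.i.d., centered and independent of $(Y_k,R_k)_{k\le n}$. The quantity $\nu=\mathbf E\|Z_1\|^2/p$ stays bounded.

**(A2)** There are fixed constants $C,c_0,b>0$ such that, for every $1$-Lipschitz $F:\mathbb R^p\to\mathbb R$ and every $r>0$,
$$P\big(|F(Z_1)-\mathbf EF(Z_1)|>r\big)\le h(r):=Ce^{-c_0r^b}.$$

**(A3)** For all $i$ we have $r_\infty\le|R_i|\le R_\infty$, where $r_\infty\ge0$ and $R_\infty\ge1$ are deterministic and may depend on $p$.

Each theorem below also involves a deterministic bound $\mathcal M_p$ on the signal, which is required to satisfy
$$u:=\max(\mathcal M_p^{1/2},R_\infty)\,\frac{R_\infty(\log n)^{1/b}}{\sqrt p}\longrightarrow0. \tag{1}$$

El Karoui's growth condition has $\log n+(\log n)^\varepsilon$ in place of $\log n$, so it implies (1). He states the independence of the noise from the signal and from the radii separately, and his proof uses it jointly, as in (A1). Section 2.2.3 covers the weaker reading as well.

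Identify $\mathbb R^p$ with a subspace of $\mathbb R^{p+n}$, and let $e_1,\dots,e_n$ be an orthonormal basis of its orthogonal complement. Define the *lifted points*
$$\widetilde X_i=Y_i+\sqrt\nu\,R_i\,e_i .$$
They satisfy
$$\|\widetilde X_i-\widetilde X_j\|^2=\|Y_i-Y_j\|^2+\nu(R_i^2+R_j^2)\quad(i\ne j),\qquad \widetilde X_i'\widetilde X_j=Y_i'Y_j+\nu R_i^2\,1_{\{i=j\}}. \tag{2}$$
Thus El Karoui's approximating matrices, diagonals included, are exactly the kernel matrices of the lifted points.

#### 2.2.1. Euclidean distance kernels

**Theorem 2.2.** *Assume (A1)–(A3) and (1). Let $\mathcal W_p$ be deterministic, and suppose that the event*
$$\mathcal A=\{\mathcal W_p\le\|Y_i-Y_j\|^2\le\mathcal M_p\text{ for all }i\ne j\}$$
*has probability tending to $1$. Then*
$$\max_{i\ne j}\Big|\|X_i-X_j\|^2-\|Y_i-Y_j\|^2-\nu(R_i^2+R_j^2)\Big|\to0\quad\text{in probability.} \tag{3}$$
*Fix $C_1,\eta>0$, and let $\mathcal F$ be the class of functions that are $C_1$-Lipschitz on*
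$$I_p(\eta)=[\mathcal W_p+2\nu r_\infty^2-\eta,\ \mathcal M_p+2\nu R_\infty^2+\eta].$$
*Put $M_f(i,j)=f(\|X_i-X_j\|^2)/n$. Let $\widetilde M_f$ have diagonal entries $f(0)/n$ and off-diagonal entries $f\big(\|Y_i-Y_j\|^2+\nu(R_i^2+R_j^2)\big)/n$. Then*
$$\sup_{f\in\mathcal F}\|M_f-\widetilde M_f\|_F\to0\quad\text{in probability.} \tag{4}$$

Taking all radii equal to $1$ gives the spherical case.

**Corollary 2.3.** *If $R_i=r_\infty=R_\infty=1$, Theorem 2.2 holds with $I_p(\eta)=[\mathcal W_p+2\nu-\eta,\ \mathcal M_p+2\nu+\eta]$ and with $\widetilde M_f(i,j)=f(\|Y_i-Y_j\|^2+2\nu)/n$ for $i\ne j$.*

The proof bounds the left sides of (3) and (4) by $O(u)$ and $O(C_1u)$, with probability at least $P(\mathcal A)-C/n$. So $C_1$ may grow with $n$, provided that $C_1u\to0$.

**Proof of Theorem 2.2.** Condition on $(Y_k,R_k)_{k\le n}$, so that the lifted points are deterministic. Put
$$L=\frac{R_\infty}{\sqrt p},\qquad r_n=\Big(\frac{3\log n}{c_0}\Big)^{1/b},\qquad \sigma^2=\int_0^\infty2r\,h(r)\,dr,\qquad \delta=2L(r_n+\sigma).$$

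*Step 1: replacing one point.* Fix $i$ and a vector $v\in\mathbb R^{p+n}$ orthogonal to $e_i$. The distance $G=\|X_i-v\|$ is an $L$-Lipschitz function of $Z_i$. By (A2), $|G-\mathbf EG|\le Lr_n$ except with probability at most $C/n^3$. Integrating the tail in (A2) gives $\operatorname{var}G\le L^2\sigma^2$. Since $Z_i$ is centered,
$$(\mathbf EG)^2+\operatorname{var}G=\mathbf EG^2=\|Y_i-v\|^2+\nu R_i^2=\|\widetilde X_i-v\|^2 .$$
So $\|\widetilde X_i-v\|$ lies between $\mathbf EG$ and $\mathbf EG+L\sigma$, and therefore
$$P\Big(\big|\,\|X_i-v\|-\|\widetilde X_i-v\|\,\big|>\delta/2\Big)\le C/n^3. \tag{5}$$

*Step 2: replacing both points.* For $i<j$, apply (5) to the index $i$ with $v=X_j\perp e_i$, conditionally on $Z_j$. Then apply it to the index $j$ with $v=\widetilde X_i\perp e_j$. By the triangle inequality and a union bound over these $n(n-1)$ applications, with probability at least $1-C/n$,
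$$\big|\,\|X_i-X_j\|-\|\widetilde X_i-\widetilde X_j\|\,\big|\le\delta\qquad\text{for all }i,j. \tag{6}$$
This holds whatever the signal and radii, and hence also unconditionally.

*Step 3: conclusion.* Suppose that $\mathcal A$ and (6) both hold. By (2), the lifted distances are at most $\rho:=2(\mathcal M_p+\nu R_\infty^2)^{1/2}$. The inequality $|x^2-y^2|\le|x-y|(2y+|x-y|)$, valid for $x,y\ge0$, gives
$$\big|\,\|X_i-X_j\|^2-\|\widetilde X_i-\widetilde X_j\|^2\big|\le\Delta:=\delta(2\rho+\delta). \tag{7}$$
Since $\nu$ is bounded and $R_\infty\ge1$, both $\delta\rho$ and $\delta$ are $O(u)$. Thus $\Delta=O(u)\to0$, which proves (3).

For $i\ne j$ we have $\|\widetilde X_i-\widetilde X_j\|^2\in I_p(0)$. Once $\Delta\le\eta$, both squared distances in (7) therefore lie in $I_p(\eta)$. For every $f\in\mathcal F$, the matrix $M_f-\widetilde M_f$ then has zero diagonal and entries of absolute value at most $C_1\Delta/n$. Its Frobenius norm is at most $C_1\Delta$, which proves (4). ∎

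#### 2.2.2. Inner-product kernels

Inner products are determined by distances once the origin is added to the point cloud, so no new estimate is needed.

**Theorem 2.4.** *Assume (A1)–(A3) and (1), and suppose that the event $\mathcal A=\{\max_{i,j}|Y_i'Y_j|\le\mathcal M_p\}$ has probability tending to $1$. Then*
$$\max_{i,j}\big|X_i'X_j-Y_i'Y_j-\nu R_i^2\,1_{\{i=j\}}\big|\to0\quad\text{in probability.}$$
*Fix $C_1,\eta>0$, and let $\mathcal F$ be the class of functions that are $C_1$-Lipschitz on*
$$J_p(\eta)=[-\mathcal M_p-\nu R_\infty^2-\eta,\ \mathcal M_p+\nu R_\infty^2+\eta].$$
*Put $M_f(i,j)=f(X_i'X_j)/n$ and $\widetilde M_f(i,j)=f(Y_i'Y_j+\nu R_i^2\,1_{\{i=j\}})/n$. Then $\sup_{f\in\mathcal F}\|M_f-\widetilde M_f\|_F\to0$ in probability.*

**Proof.** Put $X_0=\widetilde X_0=0$. Using (5) another $n$ times, with $v=0$, extends (6) to $0\le i,j\le n$. There are now $n^2$ applications in all, so the exceptional probability is still at most $C/n$.

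On $\mathcal A$ every $\|\widetilde X_i\|$ is at most $\rho/2$, so (7) holds for $0\le i,j\le n$. The identity $2x'y=\|x\|^2+\|y\|^2-\|x-y\|^2$ gives
$$\max_{i,j}|X_i'X_j-\widetilde X_i'\widetilde X_j|\le3\Delta/2 .$$
By (2), this proves the first claim. Moreover $\widetilde X_i'\widetilde X_j\in J_p(0)$. Once $3\Delta/2\le\eta$, the entrywise bound of Step 3 gives $\|M_f-\widetilde M_f\|_F\le3C_1\Delta/2$ for all $f\in\mathcal F$. ∎

#### 2.2.3. Radii that depend on the noise

The following addition is not needed under (A1). It shows that the independence assumption on the radii can be dropped altogether.

**Proposition 2.5.** *Theorems 2.2 and 2.4 remain true if, in (A1), the noise $(Z_k)_{k\le n}$ is only assumed independent of $(Y_k)_{k\le n}$.*

**Proof.** Set $Y_0$, $Z_0$, $e_0$ and $R_0$ equal to zero, and define
$$Q_{ij}(s,t)=\|Y_i-Y_j+(sZ_i-tZ_j)/\sqrt p\|^2-\|Y_i-Y_j+\sqrt\nu(se_i-te_j)\|^2 .$$
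Here $1\le i<j\le n$ for Theorem 2.2, and $0\le i<j\le n$ for Theorem 2.4. Both theorems were deduced deterministically from (7), which says that $|Q_{ij}(R_i,R_j)|\le\Delta$.

Condition on the signal only, and run the derivation of (7) for each pair $(i,j)$ with each of the nine deterministic choices of radii $(s,t)\in\{-R_\infty,0,R_\infty\}^2$. On $\mathcal A$, outside an event of probability at most $9C/n$, every $|Q_{ij}|$ is at most $\Delta$ at these nine points.

A polynomial $q$ of degree at most two satisfies
$$q(x)=\tfrac12x(x-1)\,q(-1)+(1-x^2)\,q(0)+\tfrac12x(x+1)\,q(1),$$
and the three weights have absolute value at most $1$ on $[-1,1]$. Applying this to $Q_{ij}$ in each variable, after rescaling, gives $|Q_{ij}|\le9\Delta$ on all of $[-R_\infty,R_\infty]^2$. So (7) holds with $9\Delta$ in place of $\Delta$, and the rest of both proofs is unchanged. ∎

### 2.3. Practical consequences

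#### 2.3.1. Eigenvalues and other noise models

By Weyl's inequality, corresponding eigenvalues of $M_f$ and $\widetilde M_f$ differ by at most $\|M_f-\widetilde M_f\|_F$. To first order, the spectrum of the noisy kernel matrix is thus that of the lifted cloud.

We applied (A2) only to functions of the form $z\mapsto\|w+tz\|$, which are convex. It is therefore enough to assume (A2) for convex $1$-Lipschitz functions. By the inequality of Talagrand (1995), this weaker property holds, with $b=2$ and absolute constants, for every vector with independent coordinates in $[-1,1]$.

#### 2.3.2. The Gaussian kernel

Inequality (6) requires no bound on the signal. If $g$ is $K$-Lipschitz on $[0,\infty)$, the matrices with entries $g(\|X_i-X_j\|)/n$ and $g(\|\widetilde X_i-\widetilde X_j\|)/n$ are therefore within $K\delta$ in Frobenius norm, with probability at least $1-C/n$. For related bounds comparing a Lipschitz kernel matrix with its expectation, see Amini and Razaee (2021).

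Take $g(t)=e^{-st^2}$ with $s>0$, for which $K=\sqrt{2s/e}$. Let $M$ and $S$ be the Gaussian kernel matrices of the observations and of the signal, and let $D=\operatorname{diag}(e^{-s\nu R_i^2})$. By (2), the lifted kernel matrix differs from $DSD$ by a diagonal matrix with entries in $[0,1/n]$. Hence, with probability at least $1-C/n$,
$$\|M-DSD\|_{\rm op}\le\sqrt{2s/e}\;\delta+1/n .$$
This is El Karoui's description of the Gaussian kernel, now with no restriction on the size of the signal.

## 3. Conclusions

As far as distances are concerned, concentrated high-dimensional noise acts as if it pushed each observation in its own orthogonal direction. El Karoui's theorems for distance kernels and inner-product kernels both say that the data and the lifted cloud have nearly the same kernel matrix. Both follow from the single estimate (5), applied once at each end of a distance. The size of the signal matters only afterwards, when distances are squared.
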